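\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\def\H{\mathbb{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Generalized rank moments and a lattice sum]
{Automorphic properties of generalized rank moments from a single lattice sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bringmann, Lovejoy, and Osburn proved that three families of rank moment generating functions consist of quasimock theta functions and that a fourth consists of quasimodular forms. We obtain all four results by applying the residue theorem to one lattice sum, an Eisenstein series damped by a Gaussian. The proof needs no rank-crank PDE, no transformation law for Appell--Lerch sums, and no previously constructed mock theta function.
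\end{abstract}

\maketitle

\section{Introduction}

For $v\geq 1$, the series
\begin{equation}\label{defN}
\mathcal{N}_{2v}(d,e;q)
:= \frac{(-dq,-eq)_{\infty}}{(q,deq)_{\infty}}\sum_{n \in \Z \setminus \{0\}}
\frac{(-1)^{n-1}q^{\binom{n+1}{2}+vn}(de)^n(-1/d,-1/e)_n}{(1-q^n)^{2v}(-dq,-eq)_n}
\end{equation}
generates both the $2v$th symmetrized rank moments of overpartition pairs and the generalized $(v+1)$-marked Durfee symbols. In this formula $(a)_\infty=(a;q)_\infty:=\prod_{j\geq0}(1-aq^j)$ and $(a)_n:=(a)_\infty/(aq^n)_\infty$, and a list of arguments stands for a product. The case $d=e=0$ is due to Andrews \cite{An}, and its automorphic nature was determined in \cite{Br1,BGM}. Bringmann, Lovejoy, and Osburn \cite{BLO} introduced the general series and proved the next two theorems.

\begin{theorem}\label{quasimodular}
For every $v\geq1$, the series $\mathcal{N}_{2v}(1,1;q)$ is a quasimodular form.
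\end{theorem}

\begin{theorem}\label{main}
For every $v\geq1$, each of $\mathcal{N}_{2v}(1,0;q)$, $\mathcal{N}_{2v}(1,1/q;q^2)$, and $q^{-1}\mathcal{N}_{2v}(0,1/q^8;q^{16})$ is a quasimock theta function.\footnote{In the statement of Theorem 1.2 of \cite{BLO} the third series is misprinted with $d=1$. The series announced and treated in that paper has $d=0$.}
\end{theorem}

The purpose of this note is to give a short, self-contained proof of both.

We first fix the terminology. Write $z=x+iy\in\H$, $q^r:=e^{2\pi irz}$, and $\delta_q:=\frac1{2\pi i}\frac{\partial}{\partial z}$. Call a smooth function $g$ on $\H$ \emph{automorphic} of weight $\kappa\in\frac12\Z$ on a congruence subgroup $\Gamma$ if it has at most linear exponential growth at the cusps and
$$
g(\gamma z)=\nu(\gamma)(cz+d)^\kappa g(z)\qquad\text{for all }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma .
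$$
For integral $\kappa$ we take $\nu=1$. Otherwise $\Gamma\subset\Gamma_0(4)$ and $\nu(\gamma)=\leg{c}{d}\epsilon_d^{-2\kappa}$, where $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$. A \emph{weak Maass form} is an automorphic function annihilated by
$$
\Delta_\kappa:=-4y^{2-\kappa}\frac{\partial}{\partial z}\,y^{\kappa}\frac{\partial}{\partial\bar z}.
$$
Those constructed below have weight $\frac32$. Each is the sum of a $q$-series, its \emph{holomorphic part}, and a series in the functions $q^{-r}\int_y^\infty t^{-3/2}e^{-4\pi rt}\,dt$ with $r\geq0$.

If an automorphic function is a polynomial in $1/y$ with holomorphic coefficients, its constant term is a \emph{quasimodular form} \cite{KZ}. As in \cite{BLO}, this allows half-integral weight and poles at the cusps, and we also admit sums of forms of different weights. Quasimodular forms are preserved by products, by $\delta_q$, and by $q\mapsto q^N$. Finally, a \emph{quasimock theta function} is a quasimodular form plus a linear combination of derivatives (of order $\geq0$) of holomorphic parts of weak Maass forms.

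The proof of Theorem \ref{main} in \cite{BLO} takes the three families one at a time. For $v=1$, Lambert series identities lead to a weak Maass form constructed by Bringmann and Lovejoy \cite{BL}. For $v>1$, further identities give three partial differential equations of the rank-crank type \cite{AG}, which are differentiated repeatedly to set up an induction. Bringmann and Zwegers \cite{BZ} later found shorter proofs of these equations, using elliptic transformation laws. Another route, taken for Dyson's rank in \cite{BMR,Br2}, is to expand Zwegers' completed Appell--Lerch sum \cite{Zw} in a Taylor series. Each of these approaches to the moments depends on a mock modular transformation law that has to be proved separately.

We start instead from a lattice sum whose transformation law is evident. One application of the residue theorem gives its Fourier expansion in all weights at once, and one integration by parts links consecutive weights. The only outside facts used for Theorem \ref{main} are Jacobi's triple product and three classical statements listed in Section \ref{statement}. We do not reprove the differential equations of \cite{BLO}, since we do not need them.

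Several of the ideas come from earlier work. Eguchi and Sugawara \cite{ES} discovered that completed Appell--Lerch sums can be written as lattice sums damped by a Gaussian (see also \cite{Tr}). Lemma \ref{expansion} is a variant of their formula, adapted to moments, and the shape of its non-holomorphic term is that found by Zwegers \cite{Zw}. The recursion \eqref{raise} is a one-variable counterpart of the observation in \cite{BZ} that the heat operator annihilates Zwegers' correction term, and induction on the weight goes back to \cite{BGM}. Our contribution is to show that the lattice sum, expanded directly, supplies both the base case and the inductive step for all the families.

Section 2 contains all of the analysis. Theorem \ref{quasimodular} is deduced in Section 3 and Theorem \ref{main} in Sections 4--6.

\section{A lattice sum}

\subsection{A general theorem}\label{statement}
Fix a rational number $\alpha\in[0,\frac12]$ with denominator $h$, and put $N:=2h^2$. In this section $k\geq2$ is even, $n$ and $j$ run over $\Z$, and $m$ runs over $\alpha+\Z$. With $B_k$ denoting the Bernoulli polynomial, define
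\begin{align}
\theta_\alpha(z)&:=\sum_n(-1)^nq^{(n+\alpha)^2/2}
=q^{\alpha^2/2}\left(q^{1/2+\alpha},q^{1/2-\alpha},q\right)_\infty,\label{theta}\\
F_{\alpha,k}(z)&:=-\frac{B_k(\alpha)}{k}+\sum_{mn>0}(-1)^n|m|^{k-1}q^{n^2/2+mn}.\notag
\end{align}
The second equality in \eqref{theta} is the triple product identity. It shows that $\theta_{1/2}=0$, and that $\theta_\alpha$ has no zeros in $\H$ when $\alpha<\frac12$. Set
$$
Y:=\frac1{4\pi y},\qquad D_\kappa:=\delta_q-\kappa Y,\qquad E_2(z):=1-24\sum_{n\geq1}\frac{nq^n}{1-q^n},
$$
and note that $\delta_qY=Y^2$. We use the following classical facts; see \cite[Section 2]{Sh} for (a) and \cite[Sections 2.3 and 5]{Za} for (b) and (c).
\begin{enumerate}
\item[(a)] For integers $r$ and $M\geq1$, the series $\sum_{n\equiv r\,(M)}q^{n^2}$ is a holomorphic modular form of weight $\frac12$ on $\Gamma_1(4M^2)$.
\item[(b)] The function $E_2^*:=E_2-12Y$ is automorphic of weight $2$ on $\SL_2(\Z)$.
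\item[(c)] The raising operator $D_\kappa$ intertwines the slash operators of weights $\kappa$ and $\kappa+2$.
\end{enumerate}

\begin{theorem}\label{general}
\textup{(1)} The series $F_{1/2,k}$ is quasimodular of weight $k$ on $\SL_2(\Z)$.

\textup{(2)} Let $\alpha<\frac12$ and $f_k:=F_{\alpha,k}/\theta_\alpha$. Then
$$
\mathcal{M}_\alpha(z):=f_2(Nz)-\frac{E_2(Nz)}{24\,\theta_\alpha(Nz)}
$$
is the holomorphic part of a weak Maass form of weight $\frac32$ on $\Gamma_1(8N)$, and $(f_{k+2}+2\delta_qf_k)(Nz)$ is quasimodular of weight $k+\frac32$ on that group. Consequently every $f_k(Nz)$ is a quasimock theta function.
\end{theorem}

\subsection{The Fourier expansion}
Write $\lambda:=nz+j$ and $\chi(n,j):=(-1)^{n+nj}e^{-2\pi i\alpha j}$. The lattice sum is
\begin{equation}\label{defG}
G_k(z):=\frac{(k-1)!}{(2\pi i)^k}\sum_{(n,j)\neq(0,0)}\chi(n,j)\,\frac{e^{-\pi|\lambda|^2/(2y)}}{\lambda^k}.
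\end{equation}
To expand it, let $w$ be a complex variable, put $s:=2\pi iw$, and define
$$
g_k(w):=\frac{(k-1)!}{s^k}\,e^{Ys^2/2}=\frac{(k-1)!}{(2\pi i)^k}\,\frac{e^{-\pi w^2/(2y)}}{w^k},
\qquad
I_k(m):=\int g_k(w)e^{-ms}\,dw .
$$
The path is any horizontal line, traversed from left to right, that lies below $0$ if $m\geq0$ and above $0$ if $m<0$. For $m\neq0$ we may use the line $w=t-2imy$, on which
\begin{equation}\label{saddle}
\tfrac12Ys^2-ms=-\frac{\pi t^2}{2y}-2\pi m^2y .
\end{equation}
Hence $I_k(m)\ll e^{-2\pi m^2y}$ locally uniformly in $y$, and its $y$-derivatives obey the same bound up to powers of $|m|$. The series
$$
R_k(z):=\sum_m(-1)^{m-\alpha}q^{-m^2/2}I_k(m)
$$
therefore converges and may be differentiated term by term.

\begin{lemma}\label{expansion}
We have
\begin{equation}\label{key}
G_k=P_k+\theta_\alpha R_k,
\end{equation}
where $P_k$ is a polynomial in $Y$ with holomorphic coefficients and constant term $F_{\alpha,k}$. Moreover $P_2=F_{\alpha,2}-Y/2$.
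\end{lemma}

\begin{proof}
For each $n$, the geometric series gives
\begin{equation}\label{kernel}
K_n(w):=\frac{(-1)^nq^{n^2/2+\alpha n}e^{-\alpha s}}{1-q^ne^{-s}}=
\begin{cases}
\phantom{-}\sum_{m\geq0}(-1)^nq^{n^2/2+mn}e^{-ms}&\text{if }\im w<ny,\\[3pt]
-\sum_{m<0}(-1)^nq^{n^2/2+mn}e^{-ms}&\text{if }\im w>ny.
\end{cases}
\end{equation}
The poles of $K_n$ are the points $\lambda=nz+j$. They are simple, with residue $(-1)^nq^{n^2/2}e^{-2\pi i\alpha j}/(2\pi i)$. From $\lambda^2=|\lambda|^2+2iny\lambda$ we get
$$
q^{n^2/2}e^{-\pi\lambda^2/(2y)}=(-1)^{nj}e^{-\pi|\lambda|^2/(2y)}.
$$
So for $\lambda\neq0$, the $(n,j)$ term of $G_k$ is $2\pi i$ times the residue of $K_ng_k$ at $\lambda$.

Integrate $K_ng_k$ around the rectangle with sides $\im w=\pm(|n|+1)y$ and $\re w=nx\pm(J+\frac12)$, and let the integer $J$ tend to infinity. On the vertical sides $q^ne^{-s}$ is negative, so $K_n$ is bounded and these sides contribute nothing in the limit. On the horizontal sides the expansions \eqref{kernel} converge uniformly. Thus
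$$
2\pi i\sum\Res(K_ng_k)=\sum_m(-1)^nq^{(n+m)^2/2}\,q^{-m^2/2}I_k(m).
$$
The summand on the right is $O(e^{-\pi y((n+m)^2+m^2)})$, so we may sum over $n$ and interchange the sums. The right side becomes $\theta_\alpha R_k$. This proves \eqref{key}, with $-P_k$ the contribution of $w=0$. Explicitly,
\begin{equation}\label{defP}
P_k=(k-1)!\times\Big(\text{coefficient of $s^{k-1}$ in }-e^{Ys^2/2}\sum_nK_n\Big).
\end{equation}
Since $k$ is even, only the odd part of $-\sum_nK_n$ matters. Near $w=0$ we use \eqref{kernel} for $n\neq0$, while $K_0=s^{-1}\sum_{\ell\geq0}B_\ell(\alpha)(-s)^\ell/\ell!$. The odd part is therefore
$$
-\sum_{\substack{\ell\geq0\\ \text{even}}}B_\ell(\alpha)\frac{s^{\ell-1}}{\ell!}
+\sum_{mn>0}(-1)^nq^{n^2/2+mn}\sinh(|m|s)
=-\frac1s+\sum_{\substack{\ell\geq2\\ \text{even}}}F_{\alpha,\ell}\,\frac{s^{\ell-1}}{(\ell-1)!}.
$$
Inserting this in \eqref{defP} gives both claims about $P_k$.
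\end{proof}

\begin{lemma}\label{nonhol}
We have
\begin{align}
R_2&=\frac1{4\sqrt2\,\pi}\sum_m(-1)^{m-\alpha}q^{-m^2/2}\int_y^\infty t^{-3/2}e^{-2\pi m^2t}\,dt,\label{R2}\\
R_{k+2}&=-2D_{k-1/2}R_k.\label{raise}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $g_2$ in $y$ removes its pole, so \eqref{saddle} gives, for every $m$,
$$
\frac{\partial I_2(m)}{\partial y}=-\frac1{8\pi y^2}\int e^{Ys^2/2-ms}\,dw=-\frac{\sqrt{2y}}{8\pi y^2}\,e^{-2\pi m^2y}.
$$
Also $I_2(m)\to0$ as $y\to\infty$, by \eqref{saddle} if $m\neq0$ and by the substitution $w\mapsto\sqrt y\,w$ if $m=0$. This proves \eqref{R2}.

Next let $\phi_k:=q^{-m^2/2}g_k(w)e^{-ms}$, so that $\partial\phi_k/\partial s=(Ys-m-k/s)\phi_k$. Then
\begin{align*}
\phi_{k+2}+2D_{k-1/2}\phi_k
&=\left(\frac{k(k+1)}{s^2}+Y^2s^2-m^2-(2k-1)Y\right)\phi_k\\
&=\frac{\partial}{\partial s}\left(\Big(Ys+m-\frac ks\Big)\phi_k\right).
\end{align*}
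The last expression integrates to $0$, and summing over $m$ gives \eqref{raise}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $(n',j'):=(n,j)\gamma$ we have
$$
n\gamma z+j=\frac{n'z+j'}{cz+d},\qquad \im\gamma z=\frac{y}{|cz+d|^2}.
$$
Hence $(cz+d)^{-k}G_k(\gamma z)$ is the sum \eqref{defG} with $\chi(n,j)$ replaced by $\chi((n,j)\gamma^{-1})$. If $y\geq1$, then $|\lambda|\geq\max(1,|n|)$, so each term of this sum and its $z$-derivative are $O(e^{-\pi|\lambda|^2/(2y)})$. The sum and its $z$-derivative are thus $O(\sqrt y)$. In particular, $G_k$ is automorphic of weight $k$ on any congruence subgroup that preserves $\chi$.

If $\alpha=\frac12$, then $\chi(n,j)$ is $1$ on $2\Z^2$ and $-1$ elsewhere, so $\SL_2(\Z)$ preserves it. Since $\theta_{1/2}=0$, equation \eqref{key} reads $G_k=P_k$. This proves (1).

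Now let $\alpha<\frac12$ and $H_k:=G_k/\theta_\alpha$. For $\gamma\in\Gamma_1(8N)$ we have $N\gamma z=\gamma'(Nz)$ with $\gamma'=\left(\begin{smallmatrix}a&Nb\\c/N&d\end{smallmatrix}\right)$. This matrix preserves $n$ modulo $2$ and $j$ modulo $2h$, and so it preserves $\chi$. By (a) with $M=2h$, the series $\theta_\alpha(Nz)=\sum_n(-1)^nq^{(hn+h\alpha)^2}$ is a modular form of weight $\frac12$ on $\Gamma_1(8N)$. It has no zeros in $\H$, so its reciprocal is a modular form with poles only at the cusps. Together with (c) and the bounds above, this shows that $H_k(Nz)$ and $(D_{k-1/2}H_k)(Nz)$ are automorphic on $\Gamma_1(8N)$, of weights $k-\frac12$ and $k+\frac32$.

Consider first $k=2$. By Lemma \ref{expansion},
$$
H_2-\frac{E_2^*}{24\,\theta_\alpha}=\left(f_2-\frac{E_2}{24\,\theta_\alpha}\right)+R_2 .
$$
Evaluated at $Nz$, the left side is automorphic of weight $\frac32$ by (b). The right side is annihilated by $\Delta_{3/2}$, because \eqref{R2} shows that $y^{3/2}\partial R_2/\partial\bar z$ is a constant multiple of $\overline{\theta_\alpha}$. So we have a weak Maass form, and by \eqref{R2} its holomorphic part is $\mathcal{M}_\alpha$.

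For general $k$, equations \eqref{key} and \eqref{raise} give
$$
H_{k+2}+2D_{k-1/2}H_k=\frac{P_{k+2}}{\theta_\alpha}+2D_{k-1/2}\left(\frac{P_k}{\theta_\alpha}\right).
$$
Evaluated at $Nz$, the left side is automorphic of weight $k+\frac32$. Since $\delta_qY=Y^2$, the right side is a polynomial in $Y$ with holomorphic coefficients and constant term $f_{k+2}+2\delta_qf_k$. Hence $(f_{k+2}+2\delta_qf_k)(Nz)$ is quasimodular. By induction, $f_k(Nz)$ differs from $(-\frac2N\delta_q)^{k/2-1}\mathcal{M}_\alpha$ by a quasimodular form. \qed

\subsection{Lambert series}
For an odd polynomial $p=p(t)$, put
$$
L_\alpha(p;z):=\sum_{n\geq1}(-1)^{n-1}q^{n^2/2}
\Bigg(\sum_{0<t\in\alpha+\Z}+\sum_{0<t\in-\alpha+\Z}\Bigg)p(t)q^{nt}.
$$
Since $L_\alpha(t^{k-1};z)=-F_{\alpha,k}(z)-B_k(\alpha)/k$, Theorem \ref{general} has the following consequence.

\begin{corollary}\label{cor}
For every odd polynomial $p$, the series $L_{1/2}(p;z)$ is a quasimodular form. If $\alpha<\frac12$, then $L_\alpha(p;Nz)/\theta_\alpha(Nz)$ is a quasimock theta function.
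\end{corollary}

It remains to write the specializations of \eqref{defN} in terms of the $L_\alpha$. Let $S_v(X):=X^v/(1-X)^{2v}$, which is invariant under $X\mapsto1/X$. For $v\geq1$ the polynomials
$$
p_v(t):=\binom{t+v-1}{2v-1}=\frac{t\prod_{i=1}^{v-1}(t^2-i^2)}{(2v-1)!},
\qquad p_v^*(t):=p_v(t-\tfrac12)+p_v(t+\tfrac12)
$$
are odd, and the binomial theorem gives
\begin{equation}\label{binomial}
S_v(X)=\sum_{r\geq1}p_v(r)X^r,\qquad
(X^{1/2}+X^{-1/2})S_v(X)=\sum_{0<r\in\frac12+\Z}p_v^*(r)X^r .
\end{equation}
The summand of \eqref{defN} depends on $d$ only through
\begin{equation}\label{factor}
\frac{d^n(-1/d)_n}{(-dq)_n}=
\begin{cases}
q^{n(n-1)/2}&\text{if }d=0,\\
2/(1+q^n)&\text{if }d=1,\\
q^{-n/2}&\text{if }d=q^{-1/2},
\end{cases}
\end{equation}
and likewise for $e$. The infinite products are identified by \eqref{theta}:
\begin{equation}\label{products}
\theta_0(2z)=\frac{(q)_\infty}{(-q)_\infty},\qquad
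\theta_{1/4}(4z)=q^{1/8}\frac{(q^2;q^2)_\infty}{(-q;q^2)_\infty}.
\end{equation}
In each of the next four sections, the first equality comes from inserting \eqref{factor} and \eqref{products} into \eqref{defN} and adding the terms $n$ and $-n$.

\section{The case $(d,e,q)=(1,1,q)$}
Here
$$
\theta_0(2z)^2\,\mathcal{N}_{2v}(1,1;q)=\sum_{n\geq1}(-1)^{n-1}\frac{4q^{n(n+1)/2}}{1+q^n}S_v(q^n)=:T_v .
$$
The sum $T_v$ makes sense for $v=0$ too. Setting $X=-1$ in the classical partial fraction expansion (see, for instance, \cite{Ga})
$$
\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}}{1-Xq^n}=\frac{(q)_\infty^2}{(X,q/X)_\infty}
$$
gives $T_0=1-\theta_0(2z)^2$. For $v\geq1$ we have $S_v+\frac14S_{v-1}=\frac{(1+X)^2}{4X}S_v$, so \eqref{binomial} yields
$$
T_v+\tfrac14T_{v-1}=\tfrac12L_{1/2}(p_v^*;z).
$$
By Corollary \ref{cor} and induction, every $T_v$ is quasimodular. Dividing by $\theta_0(2z)^2$ proves Theorem \ref{quasimodular}.

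\section{The case $(d,e,q)=(1,0,q)$}
Separating even and odd $r$ in \eqref{binomial}, we find
$$
\mathcal{N}_{2v}(1,0;q)=\frac{2}{\theta_0(2z)}\sum_{n\geq1}(-1)^{n-1}q^{n^2}S_v(q^n)
=\frac{L_0(p_v(2t);2z)}{\theta_0(2z)}+\frac{L_{1/2}(p_v(2t);2z)}{\theta_0(2z)}.
$$
For $\alpha=0$ we have $N=2$. By Corollary \ref{cor}, the first quotient is a quasimock theta function and the second is a quasimodular form.

\section{The case $(d,e,q)=(1,1/q,q^2)$}
This time
$$
\mathcal{N}_{2v}(1,1/q;q^2)=\frac{2}{\theta_0(2z)}\sum_{n\geq1}(-1)^{n-1}q^{n^2}S_v(q^{2n})
=\frac{L_0(p_v;2z)}{\theta_0(2z)},
$$
and Corollary \ref{cor} applies with $\alpha=0$.

\begin{remark}
The explicit correction terms for $v=1$ in Theorems 4.1 and 5.1 of \cite{BLO} can also be read off. When $\alpha=\frac12$, the function $G_2-E_2^*/24=F_{1/2,2}-E_2/24$ is a holomorphic modular form of weight $2$ on $\SL_2(\Z)$, so it vanishes. As $p_1(t)=t$, we obtain
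\begin{align*}
\mathcal{N}_2(1,0;q)+\frac{(-q)_\infty}{(q)_\infty}\left(\frac1{12}+\frac{E_2(2z)}6\right)&=-2\mathcal{M}_0(z),\\
\mathcal{N}_2(1,1/q;q^2)+\frac{(-q)_\infty}{(q)_\infty}\left(\frac1{12}+\frac{E_2(2z)}{24}\right)&=-\mathcal{M}_0(z).
\end{align*}
For $\alpha=0$ the proof of Theorem \ref{general} works on all of $\Gamma_0(16)$, the group given in \cite{BLO}. Indeed, $\gamma'$ is still the identity modulo $2$, and $\theta_0(2z)=2\sum_nq^{4n^2}-\sum_nq^{n^2}$ is modular on $\Gamma_0(16)$.
\end{remark}

\section{The case $(d,e,q)=(0,1/q,q^2)$}
The numbers $r\in\frac12+\Z$ in \eqref{binomial} are the numbers $2t$ with $t\in\pm\frac14+\Z$. Therefore
\begin{align*}
\mathcal{N}_{2v}(0,1/q;q^2)&=\frac{q^{1/8}}{\theta_{1/4}(4z)}\sum_{n\geq1}(-1)^{n-1}q^{2n^2}(q^n+q^{-n})S_v(q^{2n})\\
&=q^{1/8}\,\frac{L_{1/4}(p_v^*(2t);4z)}{\theta_{1/4}(4z)}.
\end{align*}
Replacing $z$ by $8z$ gives
$$
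q^{-1}\mathcal{N}_{2v}(0,1/q^8;q^{16})=\frac{L_{1/4}(p_v^*(2t);32z)}{\theta_{1/4}(32z)}.
$$
Since $N=32$ for $\alpha=\frac14$, this is a quasimock theta function by Corollary \ref{cor}. The proof of Theorem \ref{main} is complete.

\begin{remark}
Andrews' original series is covered by $\alpha=\frac16$, for which $N=72$ and $\theta_{1/6}(3z)=q^{1/24}(q)_\infty$. The same computation with $r=3t$ gives
$$
q^{-1}\mathcal{N}_{2v}(0,0;q^{24})=\frac{L_{1/6}(p_v^*(3t);72z)+\frac12L_{1/2}(p_v^*(3t);72z)}{\theta_{1/6}(72z)}.
$$
So this series is also a quasimock theta function, as was first shown in \cite{Br1,BGM}.
\end{remark}

\end{document}
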